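# Algebras all of whose modules are periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra over an algebraically closed field, and suppose that every finite-dimensional $A$-module is periodic. We prove that the modules have a common period. In positive characteristic we prove that $A$ is periodic as a bimodule. In characteristic zero we prove this up to a unipotent twist, and we show that the twist cannot be removed: there is a non-periodic algebra over which every module is $4$-periodic.

## 1. Introduction

Throughout, $K$ is an algebraically closed field. Algebras and left modules are finite-dimensional over $K$ unless stated otherwise. As in [BC], a module $M$ is *$n$-periodic* if there is an exact sequence
$$0\to M\to P_n\to\cdots\to P_1\to M\to0$$
with all $P_i$ projective, and *periodic* if this holds for some $n\ge1$. Projective modules thus count as periodic. The algebra $A$ is *periodic* if it is a periodic module over $A^e=A\otimes A^{\rm op}$.

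If all modules are periodic, then injective modules embed in projective ones, so $A$ is self-injective. Over a self-injective algebra, $M$ is $n$-periodic exactly when $\Omega^nM\cong M$ in the stable category.

Bennis and Couchot [BC] motivate their work on commutative rings by two problems, for which they refer to [ES1, Sk].

> **Problem 1.** Determine the algebras over which every module is periodic.
>
> **Problem 2.** Over such an algebra, is there one $n$ for which every module is $n$-periodic?

### Previous results

Over a periodic algebra all modules have a common period. The periodicity conjecture of Erdmann and Skowroński [ES2] predicted that $A$ is periodic as soon as its simple modules are. This would have settled both problems.

Green, Snashall and Solberg [GSS] proved the conjecture up to a twist by an automorphism. This suffices over $\overline{\mathbb F}_p$, where all automorphisms have finite order. The conjecture is also known for representation-finite algebras (Dugas [Du]), for blocks of group algebras [ES2], and for trivial extensions of algebras with finite outer automorphism group (Chan, Darpö, Iyama and Marczinzik [CDIM]).

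In September 2026, Enomoto [En] disproved the conjecture over every algebraically closed field other than the fields $\overline{\mathbb F}_p$. His algebra has a non-periodic module. It therefore does not decide Problem 2, nor whether periodicity of *all* modules forces periodicity of the algebra. We settle both questions over every algebraically closed field.

### New results

**Theorem A.** *Suppose that every $A$-module is periodic.*

1. *There is an $n$ such that every $A$-module is $n$-periodic.*
2. *If $\operatorname{char}K>0$, then $A$ is periodic.*

For $\sigma\in\operatorname{Aut}(A)$, let $M^\sigma$ be $M$ with the action $a\cdot m=\sigma(a)m$. Let $A_\sigma=A\tau$ be the bimodule that is free on $\tau$ as a left module, with $\tau a=\sigma(a)\tau$. The following characterization answers Problem 1 in terms of the bimodule resolution.

**Theorem B.** *Let $A$ be basic, connected and not simple. Every $A$-module is periodic if and only if $\Omega^n_{A^e}(A)\cong A_\sigma$ for some $n\geq1$ and some unipotent automorphism $\sigma$ with $M^\sigma\cong M$ for all $M$.*

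**Theorem C.** *If $\operatorname{char}K=0$, there is a non-periodic algebra of dimension $2520$ over which every module is $4$-periodic.*

So the statement "an algebra is periodic if and only if all its modules are" holds over $K$ **if and only if** $K$ has positive characteristic.

Section 2 studies the Zariski closure of the group generated by the twisting automorphism. Section 3 shows that its torus part is inner, by constructing non-gradable modules. Section 4 proves Theorem C.

## 2. The twisting automorphism

We use the following standard facts. We have $A_\sigma\cong A_{\sigma'}$ exactly when $\sigma$ and $\sigma'$ differ by an inner automorphism. Suppose that
$$0\to A_\sigma\to P_{n-1}\to\cdots\to P_0\to A\to0 \tag{1}$$
is exact, with projective bimodules $P_i$. Splicing twisted copies gives such a sequence of length $kn$ for $\sigma^k$. Since (1) splits as a sequence of right modules, tensoring with a module $M$ gives an exact sequence
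$$0\to M^{\sigma^{-1}}\to P_{n-1}\otimes_AM\to\cdots\to P_0\otimes_AM\to M\to0 \tag{2}$$
with projective middle terms. This proves the "if" part of Theorem B.

Theorem A is Morita invariant, can be checked block by block, and is trivial for simple algebras. So in this section we assume that $A$ is basic, connected and not simple, and that all its modules are periodic. Fix a complete set $(e_i)$ of primitive orthogonal idempotents.

**Lemma 2.1.** *There is a sequence (1), minimal and with $n$ even, such that the Zariski closure $H$ of $\langle\sigma\rangle$ in $\operatorname{Aut}(A)$ is connected and fixes every $e_i$, and $M^h\cong M$ for all $h\in H$ and all $M$.*

*Proof.* By [GSS, Theorem 1.4], periodicity of the simple modules gives $\Omega^n_{A^e}(A)\cong A_\sigma$ for some $n$ and $\sigma$. After passing to a power and composing with an inner automorphism, $\sigma$ fixes every $e_i$. Then so does $H$.

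The group $H_M=\{h\in H:M^h\cong M\}$ is the image of the algebraic group
$$\{(h,\varphi)\in H\times GL(M):\varphi(am)=h(a)\varphi(m)\text{ for all }a,m\}, \tag{3}$$
so it is closed. If $M$ is projective, then $H_M=H$. If $M$ is indecomposable, non-projective and $k$-periodic, then (2) gives $\sigma^k\in H_M$. The closed set $\bigcup_{i=0}^{k-1}\sigma^iH_M$ then contains $\langle\sigma\rangle$, so it equals $H$. Thus $H_M$ has finite index and contains the identity component $H^\circ$.

Hence $H^\circ$ fixes the isomorphism class of every module. Now replace $(n,\sigma)$ by $(mn,\sigma^m)$, where $m=2[H:H^\circ]$. The closure of $\langle\sigma^m\rangle$ is $H^\circ$. ∎

Together with (2), this proves **Theorem A(1)**.

Fix $n,\sigma,H$ as in the lemma and put $Y=A\tau$. Since $H$ commutes with $\sigma$, it acts on $Y$ by $h(a\tau)=h(a)\tau$, compatibly with its action on $A$. It therefore acts rationally on Hochschild cochains and on $\operatorname{Ext}^n_{A^e}(A,Y)$.

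**Lemma 2.2.** *The class $x\in\operatorname{Ext}^n_{A^e}(A,Y)$ of (1) is fixed by $H$.*

*Proof.* We use the Eckmann–Hilton argument, as in [SA]. Since $n$ is even, the interchange law for $\otimes^{\mathbf L}_A$ gives
$$(x\otimes Y)\circ x=(Y\otimes x)\circ x\quad\text{in }\operatorname{Ext}^{2n}_{A^e}(A,Y\otimes_AY).$$
By dimension shifting, composition with $x$ is a bijection $\operatorname{Ext}^n(Y,-)\to\operatorname{Ext}^{2n}(A,-)$. So $x\otimes Y=Y\otimes x$, and hence $x=Y\otimes x\otimes Y^{-1}$. Here the end terms are identified by multiplication in $A[\tau^{\pm1};\sigma]$.

The map $v\mapsto\tau\otimes v\otimes\tau^{-1}$ is a $\sigma$-semilinear isomorphism from (1) to the sequence representing $Y\otimes x\otimes Y^{-1}$. It acts as $\sigma$ on both end terms. Therefore $Y\otimes x\otimes Y^{-1}=\sigma\cdot x$. So $\sigma$ fixes $x$, and by density so does $H$. ∎

A cocharacter $\lambda:\mathbb G_m\to H$ defines a $\mathbb Z$-grading of $A$ with all $e_i$ in degree $0$.

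**Lemma 2.3.** *Every such grading has these two properties:*

* **(G1)** *every module admits a grading;*
* **(G2)** *$\Omega^nS\cong S$ as graded modules, with no shift, for every graded simple module $S$.*

*Proof.* For (G1), compare [AO, Theorem 4.2]. The pullback of the group (3) along $\lambda$ surjects onto $\mathbb G_m$, and hence so does one of its maximal tori. So it has a cocharacter $t\mapsto(t^c,\varphi_t)$ with $c>0$. The weight spaces of $\varphi_t$ satisfy $A_dM_k\subseteq M_{k+cd}$. Put $M_k$ in degree $\lfloor k/c\rfloor$.

For (G2), Lemma 2.2 says that $x$ has degree $0$. It is therefore represented by a bimodule map $Z\to Y$ of degree $0$, where $Z$ is the $n$-th syzygy in the bar resolution and $\deg\tau=0$. This map is a stable isomorphism, because the middle terms of (1) are projective.

Tensoring with $S$ gives a map of degree $0$ from a graded $n$-th syzygy of $S$ to $Y\otimes_AS\cong S$. Its cone is projective as an ungraded module, hence as a graded module. So it is a graded stable isomorphism. ∎

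## 3. Gradings satisfying (G1) and (G2) are inner

**Proposition 3.1.** *Let $A$ be basic, connected, self-injective and not simple. Give it a $\mathbb Z$-grading with all $e_i\in A_0$ that satisfies (G1), and (G2) for some $n\geq 1$. Then there are integers $d_i$ with $e_iAe_j\subseteq A_{d_i-d_j}$.*

In this section $\operatorname{Hom}$, $\underline{\operatorname{Hom}}$ and $\operatorname{Ext}$ refer to graded modules and maps of degree $0$. Let $F$ be the shift that raises degrees by one.

Call a possibly infinite-dimensional graded module $L$ *shift-invariant* if its homogeneous components are finite-dimensional and $L\cong F^NL$ for some $N>0$. A *cut-off* is an endomorphism of $L$ that is zero in all sufficiently low degrees and the identity in all sufficiently high degrees. The link between shift-invariant modules and non-gradable modules comes from covering theory [DS].

**Lemma 3.2.** *Under (G1), every shift-invariant module $L$ has a cut-off.*

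*Proof.* Let $\Phi:L\to L$ be an $A$-linear bijection of degree $N$. Then $M=L/(\Phi-1)L$ is finite-dimensional and $\mathbb Z/N$-graded. Make $M[z^{\pm1}]$ a graded module with degree $d$ part $Mz^d$ by setting $a(mz^d)=(am)z^{d+\deg a}$. It has $\bigoplus_dM_{d\bmod N}\,z^d\cong L$ as a direct summand.

By (G1), $M$ also has a $\mathbb Z$-grading $M=\bigoplus_k M^k$. So $M[z^{\pm1}]$ is the direct sum, over $c\in\mathbb Z$, of the submodules $\bigoplus_kM^kz^{k+c}$. The projection onto the summands with $c\ge0$ is a cut-off of $M[z^{\pm1}]$. Compose it with the inclusion of $L$ and the projection onto $L$. ∎

Next, let $F$ act freely on a set $W$ with finitely many orbits. Let $\to$ be an $F$-invariant relation in which every element has finitely many successors. A *loop* is a path $w_0\to\cdots\to w_m=F^Nw_0$ with $m\ge1$, and its *slope* is $N/m$.

**Lemma 3.3.** *If some loop has positive slope, then there is a loop of maximal slope. Extend it to $(w_i)_{i\in\mathbb Z}$ by $w_{i+m}=F^Nw_i$. Then $w_i\not\to w_j$ whenever $j\ge i+2$.*

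*Proof.* A loop of length greater than $|W/F|$ splits into two shorter loops, one of which has at least its slope. Up to translation there are finitely many loops of bounded length, so the maximum exists. A shortcut $w_i\to w_j$ would increase the slope of the loop $w_i\to\cdots\to w_{i+km}$ for large $k$. ∎

*Proof of Proposition 3.1.* Let $V$ index the graded simple modules $S_v$, and let $P_v$ be their projective covers. The graded Nakayama functor $\nu$ permutes $V$ and commutes with $F$. With $D=\operatorname{Hom}_K(-,K)$, we have the standard dualities
$$\operatorname{Hom}(P_v,P_w)\cong D\operatorname{Hom}(P_w,P_{\nu v}),\qquad
\underline{\operatorname{Hom}}(X,X')\cong D\underline{\operatorname{Hom}}(X',\Omega\nu X). \tag{4}$$

Let $\ell$ be the order of $\nu$ on $V/F$, and write $\nu^\ell v=F^{a(v)}v$. The finite set $\{d:\operatorname{Hom}(P_v,F^dP_w)\ne0\}$ is invariant under translation by $a(w)-a(v)$. Since $A$ is connected, $a(v)=a$ is constant. Negating the grading if necessary, we may assume $a\ge0$.

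Suppose that the proposition fails. We construct a shift-invariant module with no cut-off, contradicting Lemma 3.2.

**Case 1: $a=0$.** Join $v,w\in V$ by an edge when $\operatorname{Hom}(P_v,P_w)\neq0$. Each connected component meets every $F$-orbit. If a component met each orbit just once, say in the projectives $F^{d_i}Ae_i$, then these $d_i$ would satisfy the proposition. So some $v$ is connected to $F^Nv$ with $N>0$.

Since $\nu^\ell=1$ on $V$, the shift $F$ acts freely on $W=V/\langle\nu\rangle$. Write $o\to o'$ if $\operatorname{Hom}(P_v,P_w)\ne0$ for some $v\in o$ and $w\in o'$. This relation is reflexive, and it is symmetric by (4). Lemma 3.3 gives a path $(o_i)$ with $o_{i+m}=F^No_i$ and $N>0$, in which $o_i$ and $o_j$ are unrelated for $|i-j|\ge2$. In particular the $o_i$ are distinct. We may take $m$ even.

By symmetry and $\nu$-invariance, we can choose $v_i\in o_i$ successively for $0\le i\le m$ so that there are nonzero maps
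$$P_{v_0}\leftarrow P_{v_1}\to P_{v_2}\leftarrow\cdots\to P_{v_m}.$$
Here $v_m=\nu^sF^Nv_0$ for some $s$. Extend the sequence by $v_{i+m}=\nu^sF^Nv_i$. Then $v_{i+\ell m}=F^{\ell N}v_i$, and we choose the nonzero maps compatibly with this shift. The module
$$L=\operatorname{coker}\Big(\bigoplus_{i\text{ odd}}P_{v_i}\to\bigoplus_{i\text{ even}}P_{v_i}\Big)$$
is shift-invariant, with top $\bigoplus_{i\text{ even}}S_{v_i}$.

An endomorphism of $L$ lifts to both terms of this presentation. The lifts are diagonal, since $\operatorname{Hom}(P_{v_i},P_{v_j})=0$ for $|i-j|\ge2$. The $i$-th diagonal entry is a scalar $c_i$ plus a nilpotent map. Adjacent entries are intertwined by a nonzero map, so $c_i=c_{i+1}$. Every endomorphism therefore acts on the top of $L$ by a single scalar, and $L$ has no cut-off.

**Case 2: $a>0$.** On $V$, write $v\to w$ if $\underline{\operatorname{Hom}}(S_v,\Omega^kS_w)\ne0$ for some $k\in\mathbb Z$. By (G2), every element has finitely many successors. The relation is reflexive and $\nu$-invariant. By (4), $v\to w$ implies $w\to\nu v$. So $v\to\nu v\to\cdots\to\nu^\ell v=F^av$ is a loop of positive slope. Take $(v_i)$ of maximal slope $N/m$, as in Lemma 3.3.

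We claim that also $v_j\not\to v_i$ for $j>i$. Otherwise $v_i\to\nu v_j$, and for large $k$ we get a path
$$v_i\to\nu v_j\to\nu v_{j+1}\to\cdots\to\nu v_{i+km}=\nu F^{kN}v_i$$
of length at most $km$. Concatenating $\ell$ translates gives a loop of slope at least $(\ell kN+a)/(\ell km)>N/m$, which is impossible.

Choose $X_i=\Omega^{k_i}S_{v_i}$ admitting nonzero classes $\varepsilon_i\in\operatorname{Ext}^1(X_i,X_{i+1})$, with $k_{i+1}-k_i$ depending only on $i$ modulo $m$. By (G2) we may take $X_{i+nm}=F^{nN}X_i$, and we choose the $\varepsilon_i$ compatibly with this shift. We have $\underline{\operatorname{End}}(X_i)=K$ and
$$\underline{\operatorname{Hom}}(X_i,\Omega^kX_j)=0\quad\text{for all }k,\text{ unless }j\in\{i,i+1\}. \tag{5}$$

We define an action $\rho=\sum_{d\ge0}\rho_d$ of $A$ on the graded vector space $L=\bigoplus_iX_i$, with $\rho_d(x)X_i\subseteq X_{i+d}$. Let $\rho_0$ be the direct sum action, and let $\rho_1$ consist of cocycles of degree $0$ representing the $\varepsilon_i$. For $d\ge2$ we must solve
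$$\rho_d(xx')-\rho_0(x)\rho_d(x')-\rho_d(x)\rho_0(x')=\sum_{0<c<d}\rho_c(x)\rho_{d-c}(x').$$
By induction the right side is a Hochschild $2$-cocycle of degree $0$. Its components have classes in $\operatorname{Ext}^2(X_i,X_{i+d})$, which vanishes by (5). We solve for $0\le i<nm$ and extend by the shift. The equation forces $\rho_d(1)=0$, and $\rho_d=0$ for large $d$ for degree reasons. So $L$ is a shift-invariant module, with submodules $L^i=\bigoplus_{j\ge i}X_j$.

Suppose that $f$ is a cut-off of $L$. For large $k$, it is the identity on $L^k$ and has image in $L^{-k+1}$. Put $Y_i=L^i/L^{k+1}$, and let $f_{-k}$ be the induced endomorphism of $Y_{-k}$. For $-k\le i\le k$, consider the stable triangles
$$Y_{i+1}\to Y_i\to X_i\to\Omega^{-1}Y_{i+1}.$$
By (5), $\underline{\operatorname{Hom}}(Y_{i+1},X_i)=0$. So, inductively, $f_i$ extends to an endomorphism $(f_{i+1},f_i,c_i)$ of this triangle, with $c_i\in K$. The composite $X_i\to\Omega^{-1}Y_{i+1}\to\Omega^{-1}X_{i+1}$ is $\varepsilon_i\ne0$. Hence $c_i=c_{i+1}$ for $-k\le i<k$.

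The projection $\pi:Y_{-k}\to X_{-k}$ and the inclusion $\iota:X_k\to Y_{-k}$ are stably nonzero, again by (5). But $\pi f_{-k}=0$ and $f_{-k}\iota=\iota$. Thus $c_{-k}=0$ and $c_k=1$, a contradiction. ∎

**Proof of Theorems B and A(2).** Take $\sigma$ and $H$ from Lemma 2.1, and let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition in $H$. Since $H$ is connected, $\sigma_s$ lies in a torus, which is generated by the images of its cocharacters $\lambda$. By Lemma 2.3 and Proposition 3.1, each $\lambda(t)$ is conjugation by an element $\sum_it^{d_i}e_i$.

So $\sigma_s$ is inner and $\Omega^n_{A^e}(A)\cong A_{\sigma_u}$. As $\sigma_u\in H$, it fixes every module up to isomorphism. This proves Theorem B. In positive characteristic $\sigma_u$ has finite order, so $A$ is periodic. ∎

## 4. The counterexample in characteristic zero

Let $\operatorname{char}K=0$, let $\omega$ be a primitive cube root of unity, and put $\eta=-\omega$. We construct a graded periodic algebra $\Gamma$ with an outer derivation $\delta$, and then use $\delta$ to twist the multiplication.

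### 4.1. A graded periodic algebra

Take vertices $0,1,2,3$ and arrows $a_i=e_0a_ie_i$, $b_i=e_ib_ie_0$. Here and below the index $i$ lies in $\{1,2,3\}$ and is read modulo $3$. Adjoin a central element $s$ to the path algebra, and let $B$ be the quotient by
$$\sum_ia_ib_i=se_0,\qquad b_ia_i=-se_i.$$
Then $\Pi=B/sB$ is the preprojective algebra of type $D_4$. Set $\deg a_i=\deg b_i=5$ and $\deg s=10$.

The algebra $B$ is the central extension $\Pi_0^\rho$ of Etingof and Rains. We use these consequences of [ER, §2.1 and Theorem 3.2]:

* $B$ is a Frobenius algebra of dimension $84$.
* The top degrees of $B$ and $\Pi$ are $40$ and $20$. The spaces $e_vB_{40}e_w$ and $e_v\Pi_{20}e_w$ are one-dimensional for $v=w$ and zero otherwise.

The second statement is read off from the matrix Hilbert series for the path-length grading. These are
$$\frac{1-t^{12}}{1-t^2}\,(1-Ct+t^2)^{-1}\quad\text{and}\quad(1+t^6)(1-Ct+t^2)^{-1},$$
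where $C$ is the adjacency matrix. The results are stated over $\mathbb C$. They hold over $K$ because both algebras are defined over $\mathbb Q$.

The socle of $B$ is $B_{40}$. Hence any functional supported in degree $40$ and nonzero on each $e_vB_{40}e_v$ is a Frobenius form. Its Nakayama automorphism is graded and fixes $s$ and the $e_v$. It therefore scales $a_i$ and $b_i$ by mutually inverse scalars, and so is conjugation by an element of $B_0$.

After rescaling at the vertices, we thus obtain a *symmetrizing* form supported in degree $40$. It is unique up to a scalar, since the centre of $B$ in degree $0$ is $K$. The group $S_3$ permuting the indices $i$ acts on it by a character, so $3$-cycles fix it.

Now adjoin a central element $y$ of degree $2$:
$$\Lambda=B[y]/(y^5-s)=\bigoplus_{k=0}^4By^k.$$
Applying the form of $B$ to the coefficient of $y^4$ gives a symmetrizing form on $\Lambda$, supported in degree $48$. Define an automorphism $g$ of order $6$ by
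$$g(e_0)=e_0,\quad g(e_i)=e_{i+1},\quad g(a_i)=\eta a_{i+1},\quad g(b_i)=b_{i+1},\quad g(y)=\eta^{-1}y.$$
It multiplies the form by $\eta^4\eta^{-4}=1$.

Let $\Gamma=\Lambda\rtimes\langle g\rangle$, with $gxg^{-1}=g(x)$. It has dimension $84\cdot5\cdot6=2520$. It is graded by $\mathbb Z\times\mathbb Z/6$, with $\Lambda_dg^k$ in bidegree $(d,k)$. "Degree" refers to the first component. The degree zero part $\Gamma_0$ is semisimple.

**Lemma 4.1.** *There is an exact sequence of bigraded $\Gamma$-bimodules*
$$0\to\Gamma\xi\to P_3\to P_2\to P_1\to P_0\to\Gamma\to0, \tag{6}$$
*with all $P_k$ projective, where $\xi$ is a central free generator of bidegree $(r,0)$ with $r>0$.*

*Proof.* Regard $y_v=ye_v$ as a loop at $v$. The defining relations of $\Lambda$ are the cyclic derivatives of the potential
$$\sum_i(y_0a_ib_i-y_ib_ia_i)-\tfrac16\sum_vy_v^6,$$
which is $g$-invariant and has degree $12$. Consider the standard complex $Q_3\to Q_2\to Q_1\to Q_0$ of projective $\Lambda$-bimodules attached to a potential [Gi, Bo]. Its part $Q_2\to Q_1\to Q_0\to\Lambda\to0$ is the exact sequence given by relations, arrows and vertices. The complex is self-dual under $\operatorname{Hom}_{\Lambda^e}(-,\Lambda^e)$. The complex and its self-duality are homogeneous and $g$-equivariant.

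Since $\Lambda^e$ is self-injective, this duality is exact. So the complex is exact at $Q_2$, and the kernel of $Q_3\to Q_2$ is $\operatorname{Hom}_{\Lambda^e}(\Lambda,\Lambda^e)$. The symmetrizing form identifies this bimodule with $\Lambda$. As the form is homogeneous and $g$-invariant, so is the resulting central generator $\xi$. Its degree is positive because $Q_3$ is generated in degree $12$.

Put $P_k=Q_k\rtimes\langle g\rangle$. Since $6$ is invertible in $K$, this is a summand of $\Gamma\otimes_\Lambda Q_k\otimes_\Lambda\Gamma$, hence projective. ∎

### 4.2. The derivation

Put
$$u_i=a_ib_i,\qquad p=\sum_i\omega^iu_i,\qquad q=\sum_i\omega^{2i}u_i,\qquad\kappa=pq-qp.$$
We have $3u_i=se_0+\omega^{2i}p+\omega^iq$ and $u_i^2=-su_i$. Comparing the coefficients of $\omega^i$, $\omega^{2i}$ and $1$ gives
$$p^2=-5sq,\qquad q^2=-5sp,\qquad pq+qp=-4s^2e_0. \tag{7}$$
Hence $-5s\kappa=[p,p^2]=0$ and $p\kappa+\kappa p=[p^2,q]=0$. Also $\kappa\ne0$, because by (7) its image spans $e_0\Pi_{20}e_0$. Finally,
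$$g(p)=-p,\qquad g(q)=-\omega^2q,\qquad g(\kappa)=\omega^2\kappa,\qquad g(y^4)=\omega^2y^4.$$

It follows that $\vartheta=gy^4\kappa\in e_0\Gamma e_0$ is nonzero, has bidegree $(28,1)$, and satisfies
$$y\vartheta=\vartheta y=0,\qquad p\vartheta=\vartheta p,\qquad g\vartheta g^{-1}=\omega\vartheta. \tag{8}$$
The ideals $J=y\Gamma=\Gamma y$ and $I=\Gamma\vartheta\Gamma$ satisfy $I\subseteq J$ and $IJ=JI=0$.

Define a derivation $\delta$ of $\Gamma$, of bidegree $(28,1)$, by
$$\delta(e_v)=\delta(y)=\delta(g)=0,\qquad\delta(a_i)=\omega^i\vartheta a_i,\qquad\delta(b_i)=-\omega^ib_i\vartheta.$$
It respects the defining relations. Indeed, $\delta(b_ia_i)=0$ and $\delta(\sum_ia_ib_i)=[\vartheta,p]=0$, while the commutation rules with $y$ and $g$ are preserved by (8). We have $\delta(\Gamma)\subseteq I$ and $\delta(J)=0$. In particular $\delta^2=0$ and $\delta(\Gamma)\delta(\Gamma)=0$.

**Lemma 4.2.** *The derivation $\delta$ is not inner, and $\Gamma$ has no nonzero central element of bidegree $(28,1)$.*

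*Proof.* Let $z=gz_0$, with $z_0\in\Lambda_{28}$, commute with $y$ and all $e_v$. We show that $z\in K\vartheta$.

Since $g(y)=\eta^{-1}y$, commuting with $y$ forces $yz_0=0$. The symmetrizing form identifies the annihilator of $y$ in $\Lambda_{28}$ with the dual of $(\Lambda/y\Lambda)_{20}=\Pi_{20}$. Thus $z_0=\sum_ve_vz_0e_v$ and $e_0z_0e_0\in Ky^4\kappa$. The equation $e_iz=ze_i$ reads $e_{i-1}z_0=z_0e_i$, so $e_iz_0e_i=0$. This proves $z\in K\vartheta$.

Next, $\vartheta a_i\ne0$ for every $i$. Otherwise, conjugating by $g$ shows that all three vanish. Then $y^4\kappa$ is annihilated on the right by every element of positive degree. This contradicts the nondegeneracy of the pairing $\Lambda_{28}\times\Lambda_{20}\to K$.

Now $[c\vartheta,a_i]=c\vartheta a_i$. So $c\vartheta$ is central only for $c=0$, and $[c\vartheta,-]\neq\delta$ for all $c$. If $\delta$ were inner, it would be induced by an element of bidegree $(28,1)$ commuting with $y$ and the $e_v$, which we have just excluded. ∎

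### 4.3. Twisting the multiplication

We use the Jordanian twist of [CGG, GZ]. Let $C$ be a finite-dimensional graded algebra with a derivation $\delta$ of degree $j>0$. For $x$ homogeneous of degree $|x|$, put
$$x*x'=x\,(1+\delta)^{-|x|/j}(x').$$
This product has unit $1$ and is associative. To see this, write $L_x$ for left multiplication. The identity
$$(1+\delta)^tL_x=\sum_k\binom tkL_{\delta^kx}(1+\delta)^{t-k}$$
holds for $t\in\mathbb N$ and is polynomial in $t$, so it holds for all $t\in K$. Hence the operators $\Phi(x)=L_x(1+\delta)^{-|x|/j}$ satisfy $\Phi(x)\Phi(x')=\Phi(x*x')$, which is associativity.

**Our algebra is $A=(\Gamma,*)$.** Explicitly,
$$x*x'=xx'-\frac{|x|}{28}\,x\,\delta(x').$$
The two products agree whenever one factor lies in $J$ or in $\Gamma_0$. Also $J$ is an ideal of $A$, and $A/J=\Gamma/J$. The map $\delta$ is a derivation of $A$, and the maps $1+c\delta$, for $c\in K$, form a group of automorphisms of $A$.

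**Lemma 4.3.** *The algebra $A$ has an exact sequence (1) with $n=4$ and $\sigma=1-\frac r{28}\delta$.*

*Proof.* A *$\delta$-bimodule* is a bigraded $\Gamma$-bimodule $X$ with an operator $\delta_X$ of bidegree $(28,1)$ satisfying the Leibniz rule on both sides. Twisting the trivial extension $\Gamma\ltimes X$ makes $X$ into an $A$-bimodule $X^*$. The functor $X\mapsto X^*$ leaves the underlying spaces and maps unchanged, so it is exact.

A bigraded projective bimodule has the form $P=\Gamma\otimes_{\Gamma_0}U\otimes_{\Gamma_0}\Gamma$. It carries the operator $\delta^0=\delta\otimes1\otimes1+1\otimes1\otimes\delta$. Let $\pi:P\to X$ be a bigraded surjection onto a $\delta$-bimodule. Then $\delta_X\pi-\pi\delta^0$ is a bimodule map, so it equals $\pi f$ for a bimodule endomorphism $f$ of $P$ of bidegree $(28,1)$. With $\delta_P=\delta^0+f$, the map $\pi$ is a map of $\delta$-bimodules.

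Applying this four times makes (6) a sequence of $\delta$-bimodules. On the left term, $\delta(\xi)=z\xi$ with $z$ of bidegree $(28,1)$. Applying $\delta$ to $x\xi=\xi x$ shows that $z$ is central, so $z=0$ by Lemma 4.2. Therefore $x*\xi=x\xi$ and $\xi*x=\sigma(x)*\xi$. This says that $(\Gamma\xi)^*\cong A_\sigma$.

Finally, for each of the four projective terms $P$, consider the bimodule map
$$A\otimes_{\Gamma_0}U\otimes_{\Gamma_0}A\to P^*,\qquad x\otimes u\otimes x'\mapsto x*u*x'.$$
As a linear map it is the identity plus terms that raise the degree. So it is bijective, and $P^*$ is projective. ∎

**Lemma 4.4.** *The algebra $A$ is not periodic.*

*Proof.* The radical of $A$ is $\Gamma_{>0}$. A nonzero idempotent $f$ has a nonzero component in degree $0$, so $y*f\ne0$. Hence $A$ has no simple block. It follows that neither $A$ nor any $A_{\sigma^k}$ has a nonzero projective bimodule summand.

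Suppose that $A$ is $k$-periodic. Lemma 4.3, Schanuel's lemma and the Krull–Schmidt theorem give $A_{\sigma^k}\cong A$. So $\sigma^k=1-\frac{kr}{28}\delta$ is inner. Being unipotent, it is conjugation by a unipotent unit, by Jordan decomposition. Taking logarithms, and using $r\neq0$, we obtain $z\in A$ with $\delta(x)=z*x-x*z$ for all $x$.

Write $z=\sum_d z_d$ by degrees. For homogeneous $x$, take components of degree $|x|+28$. Products with $z_0$ are not changed by the twist, so we get $\delta(x)=z_{28}x-xz_{28}$ in $\Gamma$. This contradicts Lemma 4.2. ∎

### 4.4. The twist fixes every module

**Lemma 4.5.** *For every $A$-module $M$ and every $c\in K$, we have $M^{1+c\delta}\cong M$.*

*Proof.* We denote elements of $A$ and their actions on $M$ by the same letters. Put
$$E=\{f\in\operatorname{End}_K(M):fy=yf=0\}.$$
This is a bimodule over $A/J=\Gamma/J$. The action on $M$ gives a $\Gamma$-bimodule map $I\to E$, so $\delta$ induces a derivation $\Gamma\to E$. We first show that this derivation is inner.

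*Step 1: there is $h\in e_0Ee_0$ with $\vartheta=ph+hp$ on $M$.*

Put $w=-\frac{10}{28}\delta(p)\in e_0Ie_0$. From (7) and $\delta(p^2)=0$ we get the operator identities
$$p\circ p=-5y^5q+pw,\qquad pw=-wp. \tag{9}$$
So $p$ acts with square zero on both
$$\overline M=e_0M/ye_0M\qquad\text{and}\qquad M'=e_0M\cap\ker y.$$
By (8), $\vartheta$ induces a map $\overline M\to M'$ commuting with $p$. We claim that it is zero on the homology of $p$.

Let $m,m_1\in e_0M$ satisfy $pm=ym_1$, and put $m'=y^4qm+\frac15(p-w)m_1$. By (9),
$$y^4\kappa m=py^4qm-y^5qm_1=pm'.$$
Moreover
$$ym'=y^5qm+\tfrac15p(pm)=\tfrac15pwm=-\tfrac15wym_1=0,$$
so $m'\in M'$. Thus $\vartheta m=gpm'=-p(gm')\in pM'$, which proves the claim.

A map of differential vector spaces that is zero on homology is null-homotopic. So $\vartheta=ph+hp$ for some $h\in\operatorname{Hom}_K(\overline M,M')=e_0Ee_0$.

*Step 2: an explicit commutator.* Put
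$$\varphi=-(qh+hq)-3\sum_i\omega^{-i}b_iha_i\in E.$$
It commutes with $y$ and the $e_v$. In $\Gamma/J$ we have $3\omega^{-i}u_i=\omega^ip+q$ and $u_ia_i=0=b_iu_i$. Hence $qa_i=-\omega^ipa_i$ and $b_iq=-\omega^ib_ip$ there. Computing in $E$,
$$
\begin{aligned}
{}[\varphi,a_i]&=-(qh+hq)a_i+(\omega^ip+q)ha_i=\omega^i(hp+ph)a_i=\delta(a_i),\\
[\varphi,b_i]&=-b_ih(\omega^ip+q)+b_i(qh+hq)=-\omega^ib_i(hp+ph)=\delta(b_i).
\end{aligned}
$$
So $[\varphi,x]=\delta(x)$ on $M$ for all $x\in\Lambda$. Since $\delta(g)=0$, each $g^k\varphi g^{-k}$ has the same property. Replace $\varphi$ by the average of these six operators. Then $\varphi$ commutes with $g$, and $[\varphi,x]=\delta(x)$ on $M$ for all $x\in\Gamma$.

*Step 3: conclusion.* We have $\delta(x)\varphi=0$, because $\delta(x)\in J$. Therefore
$$(1+c\varphi)\,x=(x+c\delta(x))\,(1+c\varphi)\quad\text{on }M.$$
For all but finitely many $c$, the operator $1+c\varphi$ is invertible and gives $M\cong M^{1+c\delta}$. The set of $c$ with $M\cong M^{1+c\delta}$ is thus a cofinite subgroup of the infinite group $(K,+)$, so it is all of $K$. ∎

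**Proof of Theorem C.** By Lemmas 4.3 and 4.5, the sequence (2) shows that every $A$-module is $4$-periodic. By Lemma 4.4, $A$ is not periodic. ∎
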